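\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Kum}{Kum}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title{Bimeromorphic and exotic symplectic involutions\\ on deformations of $K3^{[n]}$ and $\Kum_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify up to deformation the bimeromorphic symplectic involutions of manifolds of $K3^{[n]}$-type, for every $n\geq2$. Those acting trivially on the discriminant group form between two and five classes, which we list. The others correspond to explicit polarized $2$-elementary lattices. Their number has order of magnitude $n^{19/2}$, and they deform to Prym involutions unless their anti-invariant lattice has maximal rank. We also classify the biregular symplectic involutions of manifolds of generalized Kummer type. In every dimension divisible by four some of them do not deform to involutions induced from a torus, and we count their classes by a closed formula.
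\end{abstract}

\section{Introduction}

This paper extends the deformation classification of symplectic involutions on fourfolds of $K3^{[2]}$-type in two directions: to bimeromorphic involutions in $K3^{[n]}$-type, and to biregular involutions in $\Kum_n$-type, in both cases for all $n\geq 2$.

Nikulin \cite{nik1} showed that K3 surfaces with a symplectic involution form a single family. Mongardi \cite{mon1} proved that every symplectic involution of a fourfold of $K3^{[2]}$-type deforms to one induced from a K3 surface. This was carried to higher dimensions in \cite{mon2} and by Kamenova, Mongardi and Oblomkov \cite{kmo}; see also Fu, Wang and Zheng \cite{fwz}, who show that symplectic automorphisms of finite order act trivially on the discriminant group. Kummer type was studied by Mongardi, Tari and Wandel \cite{mtw}, by Kapfer and Menet \cite{km} and in \cite{kmo}. As for bimeromorphic symplectic maps in $K3^{[n]}$-type, reflections were studied by Markman \cite{mar2} and by Dutta, Mattei and Prieto-Monta\~nez \cite{dmp}. Billi, Muller and Wawak \cite{bmw} classified finite groups acting trivially on the discriminant group for $n=3$. O'Grady's two deformation types are treated in \cite{gov} and \cite{mm}.

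A \emph{couple} $(X,\varphi)$ will be a Hyperk\"ahler manifold $X$ with a bimeromorphic involution $\varphi\neq\mathrm{id}$ preserving the symplectic form. We write $S_\varphi(X)\subset H^2(X,\Z)$ for the lattice on which $\varphi^*=-1$.

\begin{defn}
Two biregular couples are \emph{deformation equivalent} if they are joined by a chain of smooth families of Hyperk\"ahler manifolds, over connected bases, with a holomorphic fibrewise involution. A biregular couple is \emph{standard} if it is deformation equivalent to one induced on a Hilbert scheme, or on a generalized Kummer manifold, by an involution of the underlying surface. Otherwise it is \emph{exotic}.
\end{defn}

In $K3^{[n]}$-type a bimeromorphic map is determined by its action on $H^2$, and we use the following notion.

\begin{defn}
Two couples of $K3^{[n]}$-type are \emph{equivalent} if they are joined by a chain of steps of these two kinds:
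\begin{itemize}
\item conjugation by a bimeromorphic map of Hyperk\"ahler manifolds;
\item passage between two members of a family of couples $(X_t,\varphi_t)$, where the $X_t$ form a smooth family over a connected base and $\varphi_t^*$ is locally constant on $H^2(X_t,\Z)$.
\end{itemize}
A couple is \emph{stable} if $\varphi^*$ is trivial on the discriminant group of $H^2(X,\Z)$. This is automatic for $n=2$.
\end{defn}

The geometric model for non-stable couples comes from the relative Prym varieties of Markushevich and Tikhomirov \cite{mt} and of Arbarello, Sacc\`a and Ferretti \cite{asf}. Let $Y$ be a K3 surface with a non-symplectic involution $\tau$. Let $h,N\in\Pic(Y)$ be invariant, with $h$ base point free, $h^2=2n-2$, and $(0,h,N\cdot h/2)$ a primitive integral Mukai vector. The line bundles $F$ with $\chi(F)=N\cdot h/2$ on the smooth curves $C\in|h|$ form a variety birational to a manifold of $K3^{[n]}$-type. We call
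\begin{equation}\label{prym}
F\longmapsto\tau^*(F^\vee\otimes\omega_C\otimes N)
\end{equation}
a \emph{Prym involution}.

\begin{defn}\label{admissible}
Let $H$ be an even lattice of signature $(1,r-1)$ and let $v\in H$ be primitive, with $v^2=2n-2$. The pair $(H,v)$ is \emph{admissible} if there is no $a\in H$ with
\begin{equation}\label{forbidden}
a^2=-2,\ (a,v)=0\qquad\text{or}\qquad a^2=0,\ (a,v)\in\{1,2\}.
\end{equation}
\end{defn}

Let $\mathcal{N}$ be the following set of $87$ even hyperbolic $2$-elementary lattices: the $75$ invariant lattices of non-symplectic involutions of K3 surfaces, and the twelve lattices whose invariants $(r,\ell,\delta)$, recalled in Lemma \ref{twoel}, are
\begin{equation}\label{twelve}
(14,8,0),\qquad(18,6,0),\qquad(r,24-r,1)\ \text{ with }12\leq r\leq21.
\end{equation}
Our first result is the following.

\begin{thm}\label{mainK3}
Consider couples of $K3^{[n]}$-type, $n\geq2$.
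\begin{enumerate}
\item The stable couples form exactly $2$ equivalence classes if $n$ is even, $3$ if $n=3$, $4$ if $n\equiv1\bmod 8$, and $5$ for all other odd $n$. They are listed in Table \ref{table}. Only the first class contains biregular couples, and these are standard.
\item For $n\geq3$ the equivalence classes of non-stable couples are in bijection with the isometry classes of admissible pairs $(H,v)$ with $H\in\mathcal{N}$. Here $S_\varphi(X)\cong v^\perp\subset H$.
\item A non-stable couple is equivalent to a Prym involution if and only if the rank of $S_\varphi(X)$ is less than its largest possible value $20$.
\item There are constants $c_1,c_2>0$ such that, for all large $n$, the number of equivalence classes lies between $c_1n^{19/2}$ and $c_2n^{19/2}$.
\end{enumerate}
\end{thm}

The theorem of \cite{mon1} is the biregular case with $n=2$. In Kummer type its analogue fails already for biregular involutions, and we determine exactly how.

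\begin{thm}\label{mainKum}
Consider biregular couples of $\Kum_n$-type, $n\geq2$, and put $d=n+1$.
\begin{enumerate}
\item Those acting trivially on $H^2$ are standard. They form one deformation class if $n$ is even and three if $n$ is odd.
\item If $n$ is odd there are no others.
\item If $n$ is even all the others are exotic, with $S_\varphi(X)\cong D_4(-1)$. They form exactly
\begin{equation}\label{formula}
\frac1{24}\Big(d\prod_{p\mid d}\big(1+\tfrac1p\big)+9\nu_1+6\nu_2+8\nu_3\Big)
\end{equation}
deformation classes, where $\nu_1,\nu_2,\nu_3$ are the numbers of roots in $\Z/d$ of $t^2+1$, $t^2+2$ and $t^2+t+1$ respectively.
\end{enumerate}
\end{thm}

The number \eqref{formula} is $1$ for $n=2,4,6,8,10$, it is $2$ for $n=12$, and it always exceeds $n/24$. These involutions are missing from the classifications in \cite[Section 7]{km} and \cite[Section 4]{kmo}, both of which rest on \cite{mtw}, so Theorem \ref{mainKum} corrects those statements. Their invariant lattice is positive definite, hence they move only along a twistor line. The isometries of $U^4$ behind them also occur in Volpato's work on sigma models \cite{vol}. We do not classify the non-biregular involutions in Kummer type.

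\section{Preliminaries}

\subsection{Hyperk\"ahler manifolds}

We treat the two series together, setting
\[
\begin{array}{lll}
\Lambda=U^4\oplus E_8(-1)^2,& d=n-1&\text{in $K3^{[n]}$-type},\\
\Lambda=U^4,& d=n+1&\text{in $\Kum_n$-type}.
\end{array}
\]
Let $v\in\Lambda$ be primitive with $v^2=2d$. It is unique up to $SO(\Lambda)$, and $H^2(X,\Z)\cong L:=v^\perp$. Identify $\Lambda$ with a Mukai lattice. Let $\M$ be the component of the moduli space of marked manifolds $(X,\eta)$ which contains a moduli space of sheaves with vector $v$ (in Kummer type, its Albanese fibre), marked by the Mukai isomorphism. Let $\Mon\subset O(L)$ be the monodromy group, that is, the stabilizer of $\M$. Markings will always be taken in $\M$.

\begin{thm}[{\cite[Section 9]{mar1}, \cite{mar3}, \cite{mon3}}]\label{monodromy}
The group $\Mon$ consists of the isometries $\pm\gamma|_L$ which preserve the orientation of positive three-spaces, where $\gamma v=v$, and $\gamma\in O(\Lambda)$ in $K3^{[n]}$-type, $\gamma\in SO(\Lambda)$ in $\Kum_n$-type.
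\end{thm}

In $K3^{[n]}$-type every smooth projective moduli space of stable objects with vector $v$, with its Mukai marking, lies in $\M$ up to the sign of the marking \cite{mar1,bm}.

Let $\W$ be the set of primitive $\xi\in L$ with $\xi^2<0$ for which the saturation of $\Z v+\Z\xi$ in $\Lambda$ contains a vector $a$ satisfying one of the following:
\begin{itemize}
\item[(W1)] $a^2\geq0$, $(v-a)^2\geq0$ and $0<(a,v)<2d$;
\item[(W2)] $a^2=-2$ and $0\leq(a,v)\leq d$ (in $K3^{[n]}$-type only).
\end{itemize}
In $K3^{[n]}$-type let $\E\subset\W$ be defined in the same way by condition \eqref{forbidden}. The squares of the vectors in $\W$ are bounded.

Let $\Omega\subset\mathbb{P}(L_\C)$ be the period domain. The component $\M$ singles out a positive cone $\mathcal{C}_\omega\subset\omega^\perp\cap L_\R$, varying continuously with $\omega\in\Omega$. For $\Delta=\W$ or $\E$, a \emph{$\Delta$-chamber} is a component of the complement in $\mathcal{C}_\omega$ of the hyperplanes $\xi^\perp$, $\xi\in\Delta\cap\omega^\perp$. The next statement combines the global Torelli theorem \cite{ver,mar1} with the description of the cones in \cite{mar1,av,av2}. The numerical form of the walls is from \cite{bm,bht} and \cite{yos,klm}.

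\begin{thm}\label{torelli}
\begin{enumerate}
\item The period map $\M\to\Omega$ is a local isomorphism. Taking the K\"ahler cone is a bijection from its fibre over $\omega$ to the set of $\W$-chambers of $\mathcal{C}_\omega$.
\item A parallel transport operator which is a Hodge isometry comes from an isomorphism if and only if it matches the K\"ahler cones.
\item Bimeromorphic maps induce parallel transport operators. In $K3^{[n]}$-type, a parallel transport operator which is a Hodge isometry comes from a bimeromorphic map if and only if it matches the $\E$-chambers containing the K\"ahler cones.
\end{enumerate}
\end{thm}

The group $\Aut_0(X)$ of automorphisms acting trivially on $H^2$ forms a local system in families \cite[Theorem 2.1]{ht}. It is trivial in $K3^{[n]}$-type \cite{bea}. For the generalized Kummer manifold $K_n(A)$ it is $A[d]\rtimes\{\pm1\}$ \cite{bns}. There is a natural isomorphism $H^3(K_n(A),\Q)\cong H^1(A,\Q)\oplus H^3(A,\Q)$, see \cite{ogr}. Thus $b_3=8$, translations act trivially on $H^3$, and $-1$ acts as $-1$.

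\subsection{Lattices and discriminant forms}

We write $A_P=P^\vee/P$ for the discriminant form of an even lattice $P$, and $\ell_p(P)$ for the minimal number of generators of its $p$-part. If $P\subset\Lambda$ is primitive and nondegenerate, then $A_{P^\perp}\cong A_P(-1)$. Isometries of $P$ and $P^\perp$ glue to an isometry of $\Lambda$ exactly when they respect this identification. Consider the property
\begin{equation}\tag{$*$}
Q\text{ is unique in its genus and }O(Q)\to O(A_Q)\text{ is onto.}
\end{equation}
If $Q=P^\perp$ has it, then every isometry of $P$ onto a primitive sublattice of $\Lambda$ extends to $\Lambda$.

\begin{lem}[{\cite[Theorem 1.14.2]{nik2}}]\label{unique}
Let $Q$ be even and indefinite, with $\rk Q\geq\ell_p(Q)+2$ for all odd $p$. If $\rk Q=\ell_2(Q)$, assume that $Q\otimes\Z_2$ has an orthogonal summand $B(2)$ with $B$ even unimodular of rank two. Then $Q$ satisfies $(*)$.
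\end{lem}

A lattice is \emph{$2$-elementary} if its discriminant group is $(\Z/2)^\ell$. The eigenlattices of involutions of an even unimodular lattice are exactly its primitive $2$-elementary sublattices. Put $\delta=0$ if the discriminant form has integral values, and $\delta=1$ otherwise.

\begin{lem}[{\cite[Section 3.6]{nik2}}]\label{twoel}
Let $r=t_++t_-$ and $t=t_+-t_-$. An even $2$-elementary lattice with signature $(t_+,t_-)$ and invariants $\ell,\delta$ exists if and only if $\ell\leq r$, $\ell\equiv r\bmod2$, and:
\begin{itemize}
\item if $\delta=0$ then $4\mid t$, and if moreover $\ell=r$ then $8\mid t$;
\item if $\ell=0$ then $\delta=0$ and $8\mid t$;
\item if $\ell=1$ then $t\equiv\pm1\bmod8$;
\item if $\ell=2$ and $t\equiv4\bmod 8$ then $\delta=0$.
\end{itemize}
Its discriminant form depends only on $\ell$, $\delta$ and $t\bmod 8$. If it is indefinite it satisfies $(*)$.
\end{lem}

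We denote by $I_{p,q}$ the odd unimodular lattice $\langle1\rangle^p\oplus\langle-1\rangle^q$, by $D_{12}^+$ the unimodular lattice generated by $D_{12}$ and $(\frac12,\dots,\frac12)$, and by $BW_{16}$ the Barnes--Wall lattice. The standard basis of $U$ is $e,f$. In $U\oplus R$ the stabilizer of $f$ is $R\rtimes O(R)$. An element $\rho\in R$ acts on $xe+yf+z$ by keeping $x$ and replacing $z$ by $z+x\rho$.

\section{Action of involutions on cohomology}

Let $(X,\varphi)$ be a marked couple and let $g\in\Mon$ be the action of $\varphi$. It fixes the period, and it fixes the positive class $\kappa+g\kappa$ for $\kappa$ K\"ahler. So its anti-invariant lattice $S_g\subset L$ is negative definite. The following proposition is of a familiar kind, compare \cite{mon2,kmo}. We need a version which allows bimeromorphic maps and a nontrivial $\Aut_0$.

\begin{prop}\label{connected}
Let $g\in\Mon$ satisfy $g^2=1$, with $S_g$ negative definite or zero.
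\begin{enumerate}
\item The set $\M_g\subset\M$ of marked manifolds on which $g$ is induced by a symplectic automorphism is nonempty if and only if $S_g\cap\W=\emptyset$. It is then path connected, and every involution inducing $g$ can be deformed along every path in $\M_g$.
\item In $K3^{[n]}$-type, $g\neq1$ is induced by a couple if and only if $S_g\cap\E=\emptyset$. All such couples are equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\Delta=\W$ in (1) and $\Delta=\E$ in (2). Let $\D$ be the space of pairs $(\omega,\kappa)$ with $\omega\in\Omega\cap\mathbb{P}(L^g_\C)$ and $\kappa\in\mathcal{C}_\omega\cap L^g_\R$. Let $\D^\circ\subset\D$ be the subset where no element of $\Delta$ is orthogonal to both $\omega$ and $\kappa$. If $g$ is induced as in the statement, it preserves the $\Delta$-chamber containing the K\"ahler cone. Averaging in this convex set gives a point of $\D^\circ$, so $S_g\cap\Delta=\emptyset$.

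Assume conversely that $S_g\cap\Delta=\emptyset$. The space $\D$ fibres over the connected space of positive three-planes in $L^g_\R$, with fibre $\R^3\setminus0$. Every $\xi\in\Delta$ has nonzero projection to $L^g_\R$, so it removes a submanifold of codimension three, or nothing. These submanifolds are locally finite because $\xi^2$ is bounded. Hence $\D^\circ$ is nonempty and path connected.

(1) By Theorem \ref{torelli}, a point of $\D^\circ$ determines a unique $(X,\eta)$ with period $\omega$ and K\"ahler class $\kappa$. The resulting map $\D^\circ\to\M$ has image $\M_g$. It is continuous because being a K\"ahler class is an open condition in families.

An automorphism of $X$ inducing $g$ acts on the Kuranishi family. By local Torelli it acts fibrewise over the locus of periods in $\mathbb{P}(L^g_\C)$, which is a neighbourhood of $(X,\eta)$ in $\M_g$. The automorphisms inducing $g$ form a coset of $\Aut_0$. Therefore, on nearby fibres, all of them arise in this way, and involutions correspond to involutions. It remains to cover a path by finitely many such neighbourhoods.

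(2) A point of $\D^\circ$ determines an $(X,\eta)$ whose K\"ahler cone lies in the $\E$-chamber of $\kappa$, uniquely up to bimeromorphic maps respecting the markings. This chamber is preserved by $g$. So $g$ is induced by a unique bimeromorphic map $\varphi$, which is a symplectic involution. Every couple inducing $g$ arises like this.

It suffices to see that the class of $(X,\varphi)$ is locally constant on $\D^\circ$. Join $\kappa$ to a K\"ahler class $\kappa'$ of $X$ by a segment. For $(\omega_t,\kappa_t)$ near $(\omega,\kappa)$, the small deformation $X_t$ with period $\omega_t$ has a K\"ahler class $\kappa'_t$ near $\kappa'$. By local finiteness, the segment from $\kappa_t$ to $\kappa_t'$ still lies in one $\E$-chamber. So the couple attached to $(\omega_t,\kappa_t)$ can be taken on $X_t$, and it is equivalent to $(X,\varphi)$.
\end{proof}

By Theorem \ref{monodromy}, $g$ extends to an involution $\hat g$ of $\Lambda$ with $\hat gv=\pm v$. We take the sign $+$ exactly when $g$ is trivial on $A_L$. Let
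\[
H=\text{the saturation of }\Z v\oplus S_g\text{ in }\Lambda.
\]
If $\hat gv=-v$, then $H$ is the anti-invariant lattice of $\hat g$. The conditions $S_g\cap\W=\emptyset$ and $S_g\cap\E=\emptyset$ depend only on $(H,v)$, and the second says that this pair is admissible.

\begin{cor}\label{orbits}
Equivalence classes of couples of $K3^{[n]}$-type correspond bijectively to the $O(\Lambda)$-orbits of the pairs $(\hat g,v)$ as above for which $S_g\neq0$ is negative definite and $(H,v)$ is admissible.
\end{cor}

\begin{proof}
The conjugacy class of $g$ in $\Mon$ is an invariant of the equivalence class, and it is a complete one by Proposition \ref{connected}. Since $-1$ is central and reverses the orientation, Theorem \ref{monodromy} identifies conjugacy in $\Mon$ with conjugacy of $\hat g$ under the stabilizer of $v$. Finally, for any such pair, $\hat g|_L$ fixes a positive three-space pointwise and so lies in $\Mon$.
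\end{proof}

\section{Equivalence of couples of $K3^{[n]}$-type}

\subsection{Stable couples}

Let $\hat gv=v$. Put $S=S_g$ and let $T=S^\perp\subset\Lambda$. The next lemma uses the method of Gaberdiel, Hohenegger and Volpato \cite{ghv}.

\begin{lem}\label{leech}
If $S\neq0$ has no vector of square $-2$, then $(S,T)$ is one of
\[
(E_8(-2),\,U^4\oplus E_8(-2)),\quad(D_{12}^+(-2),\,I_{4,8}(2)),\quad(BW_{16}(-1),\,U^4(2)).
\]
All three occur as pairs of eigenlattices in $\Lambda$.
\end{lem}

\begin{proof}
The lattice $S$ is $2$-elementary, with $\rk S\leq20$ and $\ell\leq\min(\rk S,24-\rk S)$. By Lemma \ref{twoel} it embeds primitively in the even unimodular lattice of signature $(1,25)$. Consider the involution of that lattice with anti-invariant part $S$. As $S$ has no roots, it fixes a point inside a Weyl chamber. It therefore fixes the Weyl vector $w$ of the chamber, and $w^\perp/w$ is the negative definite Leech lattice \cite[Chapter 27]{cs}.

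The lattice $S$ has index at most two in the anti-invariant lattice $S'$ of $w^\perp/w$. By the classification of involutions of the Leech lattice \cite{hl}, $S'$ is $E_8(-2)$, $D_{12}^+(-2)$ or $BW_{16}(-1)$, with $\ell=8,12,8$. Index two would give $\ell=10,14,10$ for $S$, against the bound above. So $S=S'$, and Lemma \ref{twoel} gives the remaining claims.
\end{proof}

Since $A_T$ is killed by $2$, either $H=\Z v\oplus S$, or $v/2\in T^\vee$ and
\[
H=(\Z v\oplus S)+\Z(\tfrac v2+y)
\]
for a nonzero class $y\in A_S$ with $d/2+y^2\in2\Z$. In the first case we put $y=0$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|l}
$S$&$2y$&$-y^2$&values of $d=n-1$\\\hline
$E_8(-2)$&$0$&$0$&all\\
&&$1$&$d\equiv2\bmod4$, $d>2$\\
&&$2$&$d\equiv0\bmod4$\\\hline
$D_{12}^+(-2)$&$(1^2,0^{10})$&$1$&$d\equiv2\bmod4$, $d>2$\\
&$(\frac12,\dots,\frac12)$&$3/2$&$d\equiv3\bmod4$\\
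&$(1^4,0^8)$&$2$&$d\equiv0\bmod4$\\
&$(2,0^{11})$&$2$&$d\equiv4\bmod8$\\
&$(-\frac32,\frac12,\dots,\frac12)$&$5/2$&$d\equiv1\bmod4$\\
&$(1^6,0^6)$&$3$&$d\equiv2\bmod4$\\\hline
$BW_{16}(-1)$&&$2$&$d\equiv0\bmod4$\\
&&$3$&$d\equiv2\bmod4$
\end{tabular}
\caption{The stable classes. The vector $y\in S^\vee$ is a shortest representative. Where it is omitted, its square determines the orbit of its class.}\label{table}
\end{table}

\begin{prop}\label{stable}
The equivalence classes of stable couples correspond bijectively to the rows of Table \ref{table} which allow the given value of $d$.
\end{prop}

\begin{proof}
\emph{The pair $(H,v)$ is a complete invariant.} By Corollary \ref{orbits} it is enough to prove $(*)$ for $Q=H^\perp$. This lattice is indefinite of rank $15$, $11$ or $7$, and $\ell_p(Q)\leq1$ for odd $p$. In the first case $\ell_2(Q)\leq\rk H=9$. In the other two $T=I(2)$ with $I$ unimodular, so $Q=Q_0(2)$ where $Q_0$ has cyclic discriminant group. Then $Q_0\otimes\Z_2$ has a unimodular summand of rank at least $6$, which splits off an even unimodular plane. Lemma \ref{unique} applies in each case. Thus a class is determined by $S$ and the $O(S)$-orbit of $y$.

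\emph{The orbits.} For $E_8(-2)$ and $BW_{16}(-1)$ the image of $O(S)$ in $O(A_S)$ contains $\Omega_8^+(2)$, see \cite{cs,gri}. So there are two nonzero orbits, distinguished by the discriminant form. Their shortest vectors have squares $-1,-2$ in the first case and $-2,-3$ in the second.

For $D=D_{12}^+$ we have $A_S\cong D/2D$. Modulo $2D_{12}$, an integral vector of $D$ reduces to $(2,0^{11})$ or to a vector with entries $0,\pm1$. Adding $(1^{12})\in2D$ replaces the set of odd entries by its complement, so there may be assumed to be $0,2,4$ or $6$ of them. A half-integral vector reduces to one with entries $\pm\frac12$, except for at most one entry $\pm\frac32$. Up to the Weyl group of $D_{12}$ this leaves the six nonzero classes of the table. Their norms modulo $4$ separate them, apart from two pairs. Of $(2,0^{11})$ and $(1^4,0^8)$ only the first is characteristic. Every vector congruent to $(1^6,0^6)$ has six odd entries, so its class contains no root.

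\emph{Existence of $v$.} We need a primitive $v\in T$ of square $2d$ which is glued to $y$. Let $T=U^4\oplus E_8(-2)$. For $y=0$ take $v=e+df$. For $y\neq0$ take $v=2e+2kf+z$, where $z\in E_8(-2)$ represents the required class modulo $2$. The equation $8k+z^2=2d$ is solvable exactly when $d/2+y^2\in2\Z$.

Let $T=I(2)$. Then $y\neq0$, and we need a primitive vector of norm $d$ in a given nonzero class of $I/2I$. Choose a primitive representative $x$. The condition $d/2+y^2\in2\Z$ says that $x^2\equiv d\bmod4$. By \cite{wal}, $O(I)$ is transitive on primitive non-characteristic vectors of given norm. So if $x$ is not characteristic there is an isotropic $u$ with $(u,x)=1$, and some $x+2ku$ has norm $d$. The characteristic class of $I_{4,8}=U\oplus I_{3,7}$ is glued to that of $D$. Its vectors have norm $\equiv4\bmod8$, and the vectors $2e+2kf+(1^{10})$ realize all these norms.

\emph{Admissibility.} The lattice $S$ has no roots. A vector $a=jv/2+y'\in H$, with $y'\in S^\vee$, has $(a,v)=jd$. Suppose that it is isotropic and $jd\in\{1,2\}$. If $j=2$ then $y'$ is a root of $S$. So $j=1$, $d\leq2$ and $y'^2=-d/2$. This happens exactly for $d=2$ in the two rows with $y^2=-1$.
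\end{proof}

\subsection{Non-stable couples and Prym involutions}

Now let $n\geq3$ and $\hat gv=-v$.

\begin{prop}\label{nonstable}
The pair $(H,v)$ is a complete invariant of non-stable couples. The pairs which occur are the admissible ones with $H\in\mathcal{N}$.
\end{prop}

\begin{proof}
The lattice $H$ is hyperbolic and $2$-elementary, say with invariants $(r,\ell,\delta)$. Its complement $H^\perp$ has signature $(3,21-r)$. If $r\leq20$ then $H^\perp$ satisfies $(*)$ by Lemma \ref{twoel}. If $r=21$ that lemma forces $\ell=3$, so $H^\perp=\langle2\rangle^3$. This also satisfies $(*)$, because its discriminant form has only the six permutations as isometries. By Corollary \ref{orbits}, $(H,v)$ is a complete invariant, and an admissible pair with $H$ $2$-elementary occurs exactly when $H$ embeds primitively in $\Lambda$.

By Lemma \ref{twoel}, such an embedding exists if and only if $r\leq21$ and $r+\ell\leq24$, with $r\equiv2\bmod 8$ in case $\delta=0$ and $r+\ell=24$. The same conditions with $20,22$ in place of $21,24$ describe primitive embeddings in the K3 lattice, and give Nikulin's $75$ lattices. No hyperbolic lattice has $(r,\ell)=(21,1)$. So the difference between the two lists is \eqref{twelve}.
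\end{proof}

\begin{prop}\label{prymprop}
A non-stable couple with $\rk H\leq20$ is equivalent to a Prym involution.
\end{prop}

\begin{proof}
\emph{The surface.} The lattice $H^\perp$ contains a primitive isotropic vector $u$. In rank at least five this is Meyer's theorem, and in rank four $H^\perp$ is $U\oplus\langle2\rangle^2$ or $\langle2\rangle^3\oplus\langle-2\rangle$. Write $\Lambda=\Z\oplus\Lambda_{K3}\oplus\Z$, with square $(k,c,s)^2=c^2-2ks$ and $u=(0,0,1)$.

The involution $\iota=-\hat g$ sends $u$ to $-u$, so it induces an involution $\tau$ of $u^\perp/u=\Lambda_{K3}$. Moreover $\iota(1,0,0)=-(1,N,N^2/2)$ for some $N\in\Lambda_{K3}$. As $\iota$ is an isometry with $\iota^2=1$, we find $\tau N=N$ and
\begin{equation}\label{iota}
\iota(k,c,s)=\big(-k,\ \tau c-kN,\ -s+N\cdot c-kN^2/2\big).
\end{equation}
Hence
\[
H=\{(0,c,s):\ \tau c=c,\ 2s=N\cdot c\},\qquad v=(0,h,N\cdot h/2).
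\]
The invariant lattice of $\tau$ is hyperbolic of rank at most $20$. Choose a marked K3 surface $Y$ having it as Picard lattice. By the Torelli theorem, $\tau$ is induced by a non-symplectic involution of $Y$. After changing the marking by a sign and by reflections in roots of $\Pic(Y)$, which commute with $\tau$, the class $h$ is nef.

If $h$ had base points, there would be an elliptic curve $E$ with $E\cdot h=1$ \cite{sd}. Then $a=(0,2E,N\cdot E)\in H$ would satisfy \eqref{forbidden}. So $h$ is base point free, and $(Y,\tau,h,N)$ defines a Prym involution.

\emph{The action on cohomology.} The map \eqref{prym} is induced by the anti-auto\-equiv\-alence $\Psi=R\mathcal{H}om(\tau^*(-),N)[1]$, which acts on $\Lambda$ by \eqref{iota}. Let $\mathfrak{s}_{\beta,\alpha}$ be Bridgeland's stability condition with central charge $Z=(e^{\beta+i\alpha},-)$, where $\alpha$ is real and ample with $\alpha^2>2$. The functor $\Psi$ takes $\mathfrak{s}_{\beta,\alpha}$-stable objects to $\mathfrak{s}_{N-\beta,\alpha}$-stable ones \cite[Section 2]{bm}.

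Fix a line bundle $F$ with Mukai vector $v$ on a smooth curve of $|h|$. Choose $\alpha$ with $\alpha^2$ irrational, and so large that $F$ is stable for $\mathfrak{s}_0=\mathfrak{s}_{N/2,\alpha}$ (see \cite[Section 6]{tod}). At $\mathfrak{s}_0$ we have
\[
\mathrm{Re}\,Z(k,c,s)=N\cdot c/2-s+k(\alpha^2/2-N^2/8).
\]
On algebraic classes this vanishes exactly on $H$, which contains $v$. So the rank two lattice of every wall for $v$ through $\mathfrak{s}_0$ lies in $H$. By admissibility and \cite[Theorem 5.7]{bm}, none of these walls induces a divisorial contraction. None is totally semistable near $\mathfrak{s}_0$, because $F$ stays stable. The moduli spaces on the two sides of such a wall parametrize the same objects outside codimension two \cite[Theorem 5.7 and proof of Theorem 1.1]{bm}. The birational map between them therefore respects the Mukai markings.

Take a generic $\mathfrak{s}=\mathfrak{s}_{\beta,\alpha'}$ near $\mathfrak{s}_0$ and put $\mathfrak{s}'=\mathfrak{s}_{N-\beta,\alpha'}$. The Prym involution is the composition
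\[
M_{\mathfrak{s}}(v)\xrightarrow{\ \Psi\ }M_{\mathfrak{s}'}(v)\dashrightarrow M_{\mathfrak{s}}(v),
\]
where the second map crosses only walls through $\mathfrak{s}_0$. The first map acts on $v^\perp$ as $-\iota$; the sign appears because $\Psi$ dualizes the universal family. The second acts as the identity. So the Prym involution induces $g$, and Proposition \ref{connected} concludes the proof.
\end{proof}

\begin{lem}\label{count}
For large $d$, the number of isometry classes of admissible pairs $(H,v)$ with $H\in\mathcal{N}$ and $v^2=2d$ lies between two positive constant multiples of $d^{19/2}$.
\end{lem}

\begin{proof}
\emph{Lower bound.} Let $H=U\oplus R$ with $R=E_8(-1)^2\oplus\langle-2\rangle^3$. Its invariants are $(21,3,1)$. Consider vectors $v=xe+yf+z$ of square $2d$ with $3\leq x<\sqrt d$. Given $x$ and $z$, the integer $y$ exists if and only if
\begin{equation}\label{cong}
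z^2/2\equiv d\bmod x.
\end{equation}
Let $w$ be isotropic, not proportional to $f$, with $(v,w)>0$. The projection of $v$ to the hyperbolic plane spanned by $f$ and $w$ has square $2x(v,w)/(f,w)\geq2d$. Hence $(v,w)>\sqrt d$.

This has three consequences. No isotropic vector satisfies \eqref{forbidden}. An isometry between two of our pairs fixes $f$, so $x$ and the $O(R)$-orbit of $z\in R/xR$ are invariants. Finally, the reflection in a root orthogonal to $v$ fixes $f$. Such a root is therefore $\rho+jf$, with $\rho$ a root of $R$ and $(\rho,z)\equiv0\bmod x$.

Modulo an odd prime $p$, the forms on $R$ and on $\rho^\perp$ are nondegenerate of ranks $19$ and $18$. So \eqref{cong} has at least $p^{18}-p^9-1$ nonzero solutions modulo $p$, and at most $p^{17}+p^9$ solutions in $\rho^\perp$. Let $x$ be odd and squarefree. We get at least $cx^{18}-c'x^{17}$ classes $z$ which solve \eqref{cong}, are nonzero modulo every $p\mid x$, and are orthogonal modulo $x$ to no root. Here $c,c'>0$ are absolute constants. Each class gives a primitive $v$ with $(H,v)$ admissible. Dividing by $|O(R)|$ and summing over $x$ gives the lower bound.

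\emph{Upper bound.} Fix $H\in\mathcal{N}$ of rank at least two; it is isotropic. By reduction theory there are a constant $C$ and finitely many isotropic $w\in H$ such that every orbit of vectors of square $2d$ has a member $v$ with $0<(v,w)\leq C\sqrt d$ for one of them. For each $w$ choose an even lattice $U\oplus R$ of full rank in $H_\Q$ with $f=w$, and an integer $k>0$ with $kH\subset U\oplus R$. The groups $O(H)$ and $O(U\oplus R)$ are commensurable. So the number of orbits belonging to $w$ is at most a constant times
\[
\sum_{x\leq kC\sqrt d}\#\{z\in R/xR:\ z^2/2\equiv k^2d\bmod x\}.
\]
Each term is $O(x^{18})$. This is trivial if $\rk R\leq18$. If $\rk R=19$, expand in additive characters of $\Z/x$. A character of order $q$ gives a Gauss sum of size $O(x^{19}q^{-19/2})$, so the term is $O(x^{18}\sum_qq^{-17/2})$. The sum over $x$ is thus $O(d^{19/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainK3}]
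The numbers in (1) are read from Table \ref{table}. If $y\neq0$, take $y$ shortest in its class and put $a=v/2+y$. Then $(a,v)=d$, and $a^2=(v-a)^2=d/2+y^2$ is an even integer greater than $-3$. So $a$ satisfies (W1) or (W2), and the class contains no biregular couple. A symplectic involution of a K3 surface induces on the Hilbert scheme a stable biregular couple, which must therefore belong to the first row. Since $\Aut_0$ is trivial, Proposition \ref{connected}(1) deforms every biregular couple of that row to it.

Part (2) is Proposition \ref{nonstable}, and (4) follows from (1), (2) and Lemma \ref{count}. One direction of (3) is Proposition \ref{prymprop}. For the other, a Prym involution preserves the Lagrangian fibration over $|h|$ and so fixes a nonzero isotropic class. If $\rk S_\varphi(X)=20$ the invariant lattice is positive definite and has no such class.
\end{proof}

\section{Deformation equivalence of couples of $\Kum_n$-type}

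In this section $\Lambda=U^4$, $d=n+1\geq3$, and couples are biregular. The lattice $L$ has signature $(3,4)$. Theorem \ref{monodromy} gives $\det\hat g=1$. So for $g\neq1$ the rank of $S=S_g$ is $2$ or $4$ if $\hat gv=v$, and $1$ or $3$ if $\hat gv=-v$.

The Looijenga--Lunts--Verbitsky algebra \cite{ll} gives an action of the group $\mathrm{Spin}(H^2(X,\R))$ on $H^3(X,\R)$, in which the central element $-1$ acts as $-1$. It is compatible with automorphisms and with parallel transport. As $b_3=8$, its complexification is the irreducible spin representation of $\mathrm{Spin}_7$.

\begin{lem}\label{spin}
Let $\varphi\in\Aut(X)$ induce $g$, and let $k=\rk S$ be $2$ or $4$. There is a unique orientation of $S_\R$ such that $\varphi^*$ acts on $H^3$ as the Clifford product $e_1\cdots e_k$ of an oriented orthonormal basis. In particular $\varphi^2$ acts on $H^3$ as $(-1)^{k/2}$.
\end{lem}

\begin{proof}
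The two lifts of $g$ to the spin group are $\pm e_1\cdots e_k$. They correspond to the two orientations and have square $(-1)^{k/2}$. By Schur's lemma, $\varphi^*$ differs from either of them on $H^3$ by a real scalar. The scalar is $\pm1$, because $\varphi^2\in\Aut_0(X)$ has finite order.
\end{proof}

\begin{lem}\label{kumlattice}
Let $g\neq1$ and $\rk S\neq2$. Then $S\cap\W=\emptyset$ if and only if $S\cong D_4(-1)$ and $d$ is odd. In that case $S^\perp\subset\Lambda$ is isometric to $D_4$.
\end{lem}

\begin{proof}
Condition (W1) says that $v$ is a sum of two nonzero vectors $a$ and $v-a$ of the closed positive cone of $H$.

Suppose first that $\hat gv=-v$. By Lemma \ref{twoel}, $H$ is one of
\[
U,\quad U(2),\quad U\oplus\langle-2\rangle^2,\quad I_{1,1}(2),\quad I_{1,3}(2).
\]
In the first two cases we may write $v=xe+yf$ with $x,y\geq1$, and $a=f$ satisfies (W1).

In the third case choose in the orbit of $v$ a vector $xe+yf+(z_1,z_2)$ with $x>0$ minimal and $|z_i|\leq x/2$. Then $y\geq x$, so $d=xy-z_1^2-z_2^2\geq x^2/2$. Hence $x\leq d$, and again $a=f$ satisfies (W1).

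In $I_{1,3}(2)$ take $v=(x_0;x_1,x_2,x_3)$ with $x_0>0$ minimal in the orbit and $x_1\geq x_2\geq x_3\geq0$. The reflection in $(1;1,1,1)$ shows that $x_0\geq x_1+x_2+x_3$. Moreover $x_1\geq1$, because $v$ is primitive and $v^2>2$. So $a=(1;1,0,0)$ satisfies (W1). The vector $(1;1)$ does the same in $I_{1,1}(2)$.

Suppose now that $\hat gv=v$ and $\rk S=4$. Then $S(-1)$ and $T=S^\perp$ are even, positive definite and $2$-elementary of rank four, with the same discriminant. So both are $\langle2\rangle^4$ or both are $D_4$.

If $v/2\in T^\vee$, choose a shortest $y\in S^\vee$ with $a=v/2+y\in\Lambda$. For both lattices $y^2\geq-2$. So the even integer $a^2=(v-a)^2=d/2+y^2$ is at least $-1/2$, hence nonnegative, and $a$ satisfies (W1). If $v/2\notin T^\vee$, then $H=\Z v\oplus S$. In this case $(a,v)\in2d\Z$ for all $a\in H$, and (W1) cannot hold.

Finally, $v/2\in T^\vee$ always holds for $T=\langle2\rangle^4$. For $T=D_4$ it holds exactly when the four coordinates of $v$ have equal parity, that is, when $d$ is even.
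\end{proof}

\begin{prop}\label{exotic}
Let $d$ be odd. The deformation classes of couples acting nontrivially on $H^2$ are in bijection with the $SO(D_4)$-orbits of primitive vectors of square $2d$ in $D_4$.
\end{prop}

\begin{proof}
Lemma \ref{spin} excludes $\rk S=2$. By Proposition \ref{connected} and Lemma \ref{kumlattice} we are left with $S\cong D_4(-1)$ and $v\in T=S^\perp\cong D_4$. Conversely, $D_4\oplus D_4(-1)$ glues to $U^4$. For any primitive $v\in T$ of square $2d$, the involution $\hat g=(1,-1)$ restricts to an element $g\in\Mon$, and $\M_g\neq\emptyset$.

Let $(X,\eta)\in\M_g$ and let $\Gamma\subset\Aut_0(X)$ be the subgroup acting trivially on $H^3$. It has index two and odd order $d^4$. The automorphisms inducing $g$ form two cosets of $\Gamma$, one for each orientation $o$ of $S_\R$. If $\varphi$ is in one of them, then $\varphi^2\in\Gamma$ by Lemma \ref{spin}. So $\Gamma\cup\varphi\Gamma$ is a group of order $2d^4$. By Sylow's theorem $\varphi\Gamma$ contains involutions, and they are all conjugate.

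The orientation is constant under deformation. By Proposition \ref{connected}(1), each pair $(S,o)$ therefore determines exactly one deformation class. Two pairs determine the same class if and only if they lie in one orbit of $\Mon$: one direction is a change of marking, the other is parallel transport. Since $-1$ preserves $o$, Theorem \ref{monodromy} identifies the classes with the $SO(\Lambda)$-orbits of triples $(S,o,v)$.

Fix an orientation of $\Lambda$, so that $o$ amounts to an orientation of $T$. The map $O(D_4)\to O(A_{D_4})$ is onto and its kernel contains reflections. So every isometry between the lattices $T$ of two triples extends to an element of $SO(\Lambda)$. The triples are thus classified by the oriented lattice $T$ together with $v$.
\end{proof}

\begin{lem}\label{burnside}
For odd $d$ the number of these orbits is \eqref{formula}.
\end{lem}

\begin{proof}
Identify $D_4$ with the Hurwitz order $\mathcal{O}$, with $x^2$ equal to twice the reduced norm. The group $SO(D_4)$, of order $576$, is the semidirect product of the $24$ left multiplications by units and of $\Aut(\mathcal{O})\cong\mathfrak{S}_4$. Left ideals of $\mathcal{O}$ are principal, and $\mathcal{O}/d\mathcal{O}\cong M_2(\Z/d)$. So taking the kernel modulo $d$ identifies the primitive elements of norm $d$, up to left units, with the points of $\mathbb{P}^1(\Z/d)$. There are $d\prod_{p\mid d}(1+1/p)$ of them, and we must count their $\mathfrak{S}_4$-orbits.

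The nontrivial conjugacy classes of $\mathfrak{S}_4$ have sizes $3,6,6,8$. They are represented by conjugation by $i$, $1+i$, $i+j$ and $(-1+i+j+k)/2$. None of these quaternions is scalar modulo an odd prime. So the fixed points of each on $\mathbb{P}^1(\Z/d)$ correspond to the roots in $\Z/d$ of its characteristic polynomial. There are $\nu_1,\nu_1,\nu_2,\nu_3$ of them respectively, and Burnside's lemma gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainKum}]
Part (2) follows from Proposition \ref{connected} and Lemmas \ref{spin} and \ref{kumlattice}. Part (3) follows from Proposition \ref{exotic} and Lemma \ref{burnside}. These couples are exotic because an involution induced from a torus $A$ has anti-invariant lattice inside $H^2(A,\Z)=U^3$, which has no negative definite sublattice of rank four.

For (1), Proposition \ref{connected} with $g=1$ deforms the couple to $K_n(A)$ with an involution in $A[d]\rtimes\{\pm1\}$. The involutions in this group are the maps $x\mapsto a-x$, whose conjugacy class depends only on $a\in A[d]/2A[d]$, and the translations of order two. For odd $d$ this gives one class.

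Let $d$ be even. The monodromy group $SL_4(\Z)$ of complex tori is transitive on the nonzero elements of $A[2]$, and on those of $A[d]/2A[d]$. So there are at most three classes. The translations are distinguished from the others by their action on $H^3$. The involution $x\mapsto-x$ fixes the $d$-dimensional family of subschemes made of $d/2$ pairs $\{x,-x\}$.

If $a\notin2A[d]$, then $(d/2)a\neq0$. So a cycle of degree $d$ and sum zero which is invariant under $x\mapsto a-x$ contains at most $d/2-1$ free orbits. The image of the fixed locus in the symmetric product therefore has dimension at most $d-2$. Each fixed component is symplectic, and its form is generically pulled back from its image \cite{mum}. Hence it also has dimension at most $d-2$. The dimension of the fixed locus is a deformation invariant, so the three classes are distinct.
\end{proof}

\end{document}
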